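\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\underline{n}}
\DeclareMathOperator{\conv}{conv}

\title[Stars in multitriangulations and products of simplices]{Stars in multitriangulations and projected products of simplices: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main structural theorem of Pilaud's thesis: a $k$-triangulation of the $n$-gon decomposes into $n-2k$ stars. One extremal choice produces a whole star at once, and the same choice counts the stars. We also reprove the main result of the second part of the thesis, on the smallest projection of a product of simplices which keeps its $k$-skeleton. There, Rolle's Theorem gives the construction, and the Borsuk--Ulam Theorem applied to medians gives the obstruction.
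\end{abstract}

\maketitle

\section{Introduction}

\subsection{From triangles to stars}

Take a triangulation of a convex polygon and shoot a ray from a vertex $v$ into the polygon. The first edge hit by the ray forms a triangle with $v$. This note shows that the same recipe finds the stars of a multitriangulation.

Let $k\ge1$ and $n\ge 2k+1$. The vertices of the $n$-gon lie on the unit circle and are labeled counterclockwise by the integers modulo $n$. An \emph{edge} $[u,v]$ is a chord between two vertices, and its \emph{length} is their cyclic distance. An \emph{$\ell$-crossing} is a set of $\ell$ edges whose interiors pairwise intersect.

\begin{definition}
A \emph{$k$-triangulation} is an inclusion-maximal set of edges with no $(k+1)$-crossing. A \emph{$k$-star} is given by $2k+1$ vertices $s_0,\dots,s_{2k}$ in counterclockwise order, and consists of the edges $[s_j,s_{j+k}]$, with indices modulo $2k+1$.
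\end{definition}

An \emph{angle} of a set of edges is a pair $[v,u],[v,w]$ of its edges such that none of its other edges at $v$ lies between them. The angle is \emph{$k$-relevant} if both edges have length at least $k$. An edge of a $k$-star has $k$ vertices of the star on one side and $k-1$ on the other, and we say that the star \emph{lies on} the first side.

The main structural result of Vincent Pilaud's thesis~\cite[Sections~1.2.3 and~2.2]{Pil10}, obtained with Francisco Santos~\cite{PS09}, is the following.

\begin{theorem}\label{theo:stars}
Let $T$ be a $k$-triangulation of the $n$-gon, with $n\ge 2k+1$.
\begin{enumerate}[(i)]
\item Every $k$-relevant angle of $T$ is an angle of exactly one $k$-star contained in $T$.
\item An edge of $T$ is in two $k$-stars of $T$, one on each side, if its length exceeds $k$. It is in one if its length is $k$, and in none otherwise.
\item The number of $k$-stars of $T$ is $n-2k$, and its number of edges is $k(2n-2k-1)$.
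\end{enumerate}
\end{theorem}

\subsection{Products of simplices}

The thesis has an independent second part, with its own main result. For $\nn=(n_1,\dots,n_r)$, let $\triangle_{\nn}:=\triangle_{n_1}\times\dots\times\triangle_{n_r}$ be the product of simplices of these dimensions. A polytope is \emph{$(k,\nn)$-PPSN} (projected-prodsimplicial-neighborly) if it is a projection of a polytope combinatorially equivalent to $\triangle_{\nn}$, and its $k$-skeleton is combinatorially equivalent to that of $\triangle_{\nn}$. The next theorem, from the last chapter of~\cite{Pil10}, is joint work of Pilaud with Benjamin Matschke and Julian Pfeifle~\cite{MPP11}.

\begin{theorem}\label{theo:products}
Let $r\ge1$, let $n_i\ge2$ for all $i$, and let $0\le k\le\sum_i\lfloor (n_i-2)/2\rfloor$. The minimal dimension of a $(k,\nn)$-PPSN polytope is $2k+r+1$.
\end{theorem}

\subsection{Previous proofs}

Capoyleas and Pach~\cite{CP92} proved that $k(2n-2k-1)$ bounds the number of edges of a $k$-triangulation. Nakamigawa~\cite{Nak00} and Dress, Koolen and Moulton~\cite{DKM02} proved equality using flips.

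The proof of Theorem~\ref{theo:stars} in~\cite{PS09,Pil10} first reduces to a special kind of angle and picks an extremal $(k-1)$-crossing through it. It then walks around the star. Each step needs one exchange argument to find the next angle, and another to restore extremality. Part~(iii) is deduced from a separate study of the common bisectors of two stars. This method was recently adapted to the half-cylinder for $k=2$~\cite{STYZ25}. Nakamigawa~\cite{Nak26} counts stars by an angle sum in a more general setting, starting from a given star decomposition.

Stars can also be seen as the pipes of a reduced pipe dream. Stump~\cite{Stu11} derives this correspondence from Theorem~\ref{theo:stars}. It can be obtained without stars from the duality between antidiagonals and pipe dreams~\cite{KM05,JM08,SS12}, or from an analysis of chute moves~\cite{Rub12}.

For Theorem~\ref{theo:products}, the construction of~\cite{MPP11,Pil10} solves a degenerate interpolation problem and then perturbs it; see~\cite{KT11} for related Minkowski sums. The lower bound follows Sanyal's method~\cite{San09}, as does~\cite{RS12}. It passes through Gale duality, the minimal non-faces of an auxiliary complex, colorings of Kneser graphs and Sarkaria's embeddability criterion.

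\subsection{Overview and sources of ideas}

Section~\ref{sec:stars} proves Theorem~\ref{theo:stars} from the definitions. Among the $k$-crossings hit by a ray, we take the one closest to its origin, and a single exchange argument shows that it spans a star with that origin. The proof needs no induction, flips, common bisectors or pipe dreams. Choosing an extremal crossing and splicing it with an obstructing one is the idea of~\cite{PS09}, and a similar splicing of chains appears in~\cite{Rub12}. Our contribution is a choice which yields all edges of the star simultaneously. The indexing of stars by their middle vertex is noted in~\cite[Section~4.1.3]{Pil10} as a consequence of the theory; here it gives the count.

Section~\ref{sec:duality} is not needed for either theorem. It shows that the common bisector theorem and the duality with pseudoline arrangements~\cite{Pil10,PP12} come out as corollaries.

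Section~\ref{sec:products} proves Theorem~\ref{theo:products}. We keep the polytope of~\cite{MPP11} and its use of second derivatives, but replace the perturbation by a count of zeros. This also makes the parameters explicit. For the lower bound, we exhibit directly a $k$-face that the projection loses, by the argument of the Ham Sandwich Theorem. Links between that theorem and linear intersection theorems are known through Gale duality; see~\cite[Section~5]{Sob12} and~\cite{FMSS22}.

\section{Rays and star decomposition}\label{sec:stars}

Fix a $k$-triangulation $T$. An edge of length at most $k$ is in no $(k+1)$-crossing, so it belongs to $T$. We represent vertices by integers. The $\ell$-crossings are then the families $[x_1,y_1],\dots,[x_\ell,y_\ell]$ with
\[
x_1<\dots<x_\ell<y_1<\dots<y_\ell<x_1+n,
\]
and any of the $2\ell$ endpoints can be listed first.

\begin{definition}
A \emph{ray} is a segment from a vertex $v$ to a point $p$ of the circle which is not a vertex. It is \emph{$k$-relevant} if it has at least $k$ vertices on each side. It \emph{bisects} a $k$-star $S$ if $v$ is a vertex of $S$ and there are $k$ vertices of $S$ on each side.
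\end{definition}

To study one ray, we relabel the vertices so that $v=0$, and view $p$ as a non-integer in $(0,n)$. The ray is $k$-relevant when $k<p<n-k$. A $k$-star bisected by it has vertices $0,x_1,\dots,x_k,y_1,\dots,y_k$ with
\begin{equation}\label{eq:X}
0<x_1<\dots<x_k<p<y_1<\dots<y_k<n.
\end{equation}
With $x_0:=0$ and $y_{k+1}:=n$, the edges of this star are $[x_j,y_j]$ for $1\le j\le k$, and $[x_i,y_{i+1}]$ for $0\le i\le k$.

\begin{proposition}\label{prop:ray}
Every $k$-relevant ray bisects exactly one $k$-star of $T$.
\end{proposition}

\begin{proof}[Proof of existence]
Consider the families of edges $e_j=[x_j,y_j]$ of $T$, for $1\le j\le k$, which satisfy~\eqref{eq:X}. The edges $[\lfloor p\rfloor-k+j,\lfloor p\rfloor+j]$ of length $k$ form one such family. Choose a family which maximizes $\sum_j(y_j-x_j)$. We show that $[x_i,y_{i+1}]\in T$ for all $0\le i\le k$.

Suppose that $[x_i,y_{i+1}]\notin T$. By maximality of $T$, this edge forms a $(k+1)$-crossing with $k$ edges $f_j=[c_j,d_j]$ of $T$. List the endpoints so that $x_i$ is in position $i+1$:
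\begin{equation}\label{eq:F}
c_1<\dots<c_i<x_i<c_{i+1}<\dots<c_k<d_1<\dots<d_i<y_{i+1}<d_{i+1}<\dots<d_k.
\end{equation}
The first and last terms differ by less than $n$. So the first is positive, or the last is less than $n$. The reflection $t\mapsto n-t$, which changes $i$ into $k-i$, exchanges these two cases. We may thus assume that the first term is positive. As $x_0=0$, this means that $i\ge1$ and $c_1>0$.

We claim that for each $1\le j\le i$, one of the intervals $[x_j,y_j]$ and $[c_j,d_j]$ contains the other. Otherwise, one of the following holds:
\begin{itemize}
\item $c_j<x_j$ and $d_j<y_j$. Then consider $f_1,\dots,f_j,\ e_j,\dots,e_i,\ f_{i+1},\dots,f_k$.
\item $x_j<c_j$ and $y_j<d_j$. Then consider $e_1,\dots,e_j,\ f_j,\dots,f_i,\ e_{i+1},\dots,e_k$.
\end{itemize}
In both cases, by~\eqref{eq:X} and~\eqref{eq:F}, the left endpoints followed by the right endpoints form a strictly increasing sequence. It stays within the range of~\eqref{eq:F} in the first case, and within $(0,n)$ in the second. These edges thus form a $(k+1)$-crossing of $T$, which is impossible.

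Now, for each $j\le i$, replace $e_j$ by the outer one of $e_j$ and $f_j$, that is, by
\[
[\min(x_j,c_j),\max(y_j,d_j)]\in T.
\]
Minima and maxima of two strictly increasing sequences are strictly increasing. Since $c_1>0$ and $d_i<y_{i+1}$, the new family still satisfies~\eqref{eq:X}. Since $c_i<x_i$, its sum is strictly larger. This contradicts our choice.
\end{proof}

\begin{proof}[Proof of uniqueness]
This easy half is argued as in~\cite{PS09}. Any angle of a $k$-star $S\subset T$ is an angle of $T$. Indeed, put its vertex at $0$ and use the notation~\eqref{eq:X}: an edge $[0,t]$ with $x_k<t<y_1$ would form a $(k+1)$-crossing with the edges $[x_j,y_j]$.

Orient the edges of $S$ from $s_j$ to $s_{j+k}$. They form a single cycle, which traverses an angle $[0,u],[0,w]$ with $0<u<w<n$ as $w\to0\to u$. Hence the edge following $w\to v$ leads to the first neighbor of $v$ in $T$ found clockwise after $w$. This rule depends only on $T$, so that $S$ is determined by any one of its angles. Finally, a star bisected by a given ray must use the angle of $T$ which contains that ray.
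\end{proof}

\begin{example}
Take the $2$-triangulation of the octagon whose edges of length greater than~$2$ are $[1,4]$, $[1,5]$, $[1,6]$, $[2,5]$, $[2,7]$ and $[4,7]$. For the ray from $0$ to $7/2$, the optimal family is $[1,6],[2,7]$. The edges $[0,6]$, $[1,7]$ and $[2,0]$ complete it into a star.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theo:stars}]
(i) A ray drawn inside a $k$-relevant angle of $T$ is $k$-relevant, and it bisects precisely the $k$-stars of $T$ which use this angle. Apply Proposition~\ref{prop:ray}.

(ii) All edges of a $k$-star have length at least $k$. By~(i), the $k$-stars of $T$ containing $[0,u]\in T$ thus correspond to the $k$-relevant angles of $T$ at $0$ which contain $[0,u]$. Each star lies on the same side as its angle. As $[0,k]$ and $[0,n-k]$ are in $T$, there is one such angle on each side if $k<u<n-k$, a single one if $u\in\{k,n-k\}$, and none otherwise.

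(iii) Fix a point $p$ of the circle which is not a vertex. Exactly $n-2k$ of the rays ending at $p$ are $k$-relevant. Each $k$-star is bisected by exactly one of them, which starts at its middle vertex when the circle is read from $p$. By Proposition~\ref{prop:ray}, there are $n-2k$ stars in $T$. If $T$ has $\rho$ edges of length greater than $k$, then~(ii) gives $(2k+1)(n-2k)=2\rho+n$, so $\rho=k(n-2k-1)$. Adding the $kn$ edges of length at most $k$ gives $k(2n-2k-1)$.
\end{proof}

\section{Common bisectors and duality}\label{sec:duality}

The line $\{q\mid\langle q,(\cos\theta,\sin\theta)\rangle=h\}$ is represented by the point $(\theta,h)$ of the M\"obius strip, where $(\theta,h)$ is identified with $(\theta+\pi,-h)$. A \emph{pseudoline} is the graph of a continuous function $\lambda$ with $\lambda(\theta+\pi)=-\lambda(\theta)$. An isolated common point of two pseudolines is a \emph{crossing} if their difference changes sign there, and a \emph{contact} otherwise. Two pseudolines with finitely many common points cross at least once. An \emph{arrangement} is a family in which any two pseudolines have finitely many common points and exactly one crossing. Its \emph{support} is the union of its pseudolines.

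A vertex $v$ gives the pseudoline $v^*(\theta):=\langle v,(\cos\theta,\sin\theta)\rangle$. We write $[u,v]^*$ for the common point of $u^*$ and $v^*$. Let $K$ be the union of the graphs of the $j$th smallest of the $n$ values $v^*(\theta)$, for $k<j\le n-k$. Four arcs of $K$ meet at $[u,v]^*$ when $[u,v]$ has length greater than $k$. Elsewhere, $K$ is locally a single curve.

For a $k$-star $S$, let $S^*(\theta)$ be the median of the values $s^*(\theta)$ over its vertices $s$. This is a pseudoline contained in $K$. A \emph{bisector} of $S$ is an edge through a vertex of $S$ with $k$ vertices of $S$ on each side.

\begin{corollary}
\begin{enumerate}[(i)]
\item Two distinct $k$-stars of a $k$-triangulation $T$ have exactly one common bisector. This gives a bijection between pairs of $k$-stars of $T$ and edges not in $T$.
\item The map $T\mapsto T^*:=\{S^*\mid S\text{ is a $k$-star of }T\}$ is a bijection from $k$-triangulations to arrangements with support $K$.
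\end{enumerate}
\end{corollary}

\begin{proof}
A generic point of $K$ is the line of a $k$-relevant ray. By Proposition~\ref{prop:ray}, it lies on exactly one pseudoline of $T^*$. Let $[u,v]$ have length greater than $k$, and consider the rays from $u$ which end just before and just after $v$. If $[u,v]\notin T$, they lie in the same angle of $T$. Then one pseudoline follows $u^*$ through $[u,v]^*$ and the other follows $v^*$, so they cross, and $[u,v]$ bisects both stars. If $[u,v]\in T$, the two rays bisect different stars, so $[u,v]^*$ is a contact. Moreover $[u,v]$ then bisects no star of $T$, since angles of stars are angles of $T$.

Thus crossings, common bisectors and edges not in $T$ correspond to each other. Their number is $\binom n2-k(2n-2k-1)=\binom{n-2k}2$. Each pair of pseudolines crosses at least once, hence exactly once. This proves~(i), and shows that $T^*$ is an arrangement which determines $T$.

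For surjectivity, we use the witness argument of~\cite[Section~3.2.3]{Pil10}. An arrangement $\Lambda$ with support $K$ has $n-2k$ pseudolines. So the set $T$ of edges $e$ for which $e^*$ is not a crossing of $\Lambda$ has size $k(2n-2k-1)$. Suppose that $T$ contains a $(k+1)$-crossing. Slide the vertices along the circle until these $k+1$ edges, and no others, are diameters. No three vertices ever become collinear, so $\Lambda$ is carried along. Near the contact $[u,v]^*$ dual to a diameter, the two pseudolines are $\pm|u^*|$ and do not change sign. The other vertices provide at most $n-2k-2$ sign changes in total, while each of the $n-2k$ pseudolines needs one. This is a contradiction. By Theorem~\ref{theo:stars}(iii), $T$ is therefore a $k$-triangulation. As $T^*$ and $\Lambda$ have the same support and the same crossings, they coincide.
\end{proof}

\section{Projected products of simplices}\label{sec:products}

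In this section $k\ge0$. Besides basic facts on face lattices, we use Rolle's Theorem and the Borsuk--Ulam Theorem~\cite[Theorem~2.1.1]{Mat03}: \emph{every continuous odd map from the unit sphere of $\R^r$ to $\R^{r-1}$ has a zero.}

\subsection{Preserved faces}

Let $P$ be a polytope, $\phi$ an affine map, and $Q:=\phi(P)$. For each face $G$ of $Q$, the set $\hat G:=P\cap\phi^{-1}(G)$ is a face of $P$ with image $G$. We call the faces of the form $\hat G$ \emph{preserved}. The following routine lemma translates the definition of PPSN polytopes into these terms.

\begin{lemma}\label{lem:preserved}
Assume that $\dim P>k$. The $k$-skeleta of $P$ and $Q$ are combinatorially equivalent if and only if all $k$-faces of $P$ are preserved. In this case, $\phi$ is injective on each $k$-face.
\end{lemma}

\begin{proof}
Assume that the $k$-faces are preserved. So are their intersections, which include all faces of smaller dimension. A strict chain of preserved faces maps to a strict chain of faces. Hence these faces keep their dimension, and $\phi$ is injective on each of them. If $\dim G\le k$, then $\dim\hat G\le k$, since otherwise a $k$-face of $\hat G$ would map to a proper $k$-face of $G$. So $G\mapsto\hat G$ is an isomorphism of $k$-skeleta.

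Conversely, assume that $P$ and $Q$ have equally many $j$-faces for each $j\le k$. We show by induction on $j$ that $G\mapsto\hat G$ sends $j$-faces to $j$-faces. Being injective, it is then a bijection between them. For $j=0$, the faces $\hat G$ are disjoint and as numerous as the vertices of $P$, so each is a vertex. For $j\ge1$, suppose that $\dim\hat G>j=\dim G$. Then a $(j-2)$-face of $\hat G$, empty if $j=1$, lies in three $(j-1)$-faces of $\hat G$. By induction, their images are a ridge of $G$ and three facets of $G$ containing it, which is impossible.
\end{proof}

\subsection{Construction}

\begin{proposition}\label{prop:upper}
Let $k<\sum_i n_i$. Let $J_1,\dots,J_r$ be any pairwise disjoint open intervals, and let $I_i\subset J_i$ have $n_i+1$ elements. Then the polytope
\[
Q:=\conv\Big\{\Big(a_1,\dots,a_r,\sum_i a_i^2,\dots,\sum_i a_i^{2k+2}\Big)\ \Big|\ a_i\in I_i\Big\}\subset\R^{2k+r+1}
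\]
is $(k,\nn)$-PPSN.
\end{proposition}

\begin{proof}
Label the vertices of $\triangle_{\nn}$ by the tuples $a\in I_1\times\dots\times I_r$, and let $w_a$ be the corresponding point above. As $w_a$ is a sum of $r$ vectors, the $i$th depending only on $a_i$, the map $a\mapsto w_a$ extends to an affine map from $\triangle_{\nn}$ onto $Q$. A $k$-face has vertex set $A_1\times\dots\times A_r$, with $\emptyset\ne A_i\subset I_i$ and $\sum_i|A_i|=k+r$. By Lemma~\ref{lem:preserved}, it suffices to show that it is preserved.

Consider polynomials
\[
f_i(t)=\alpha_i+\beta_it+\gamma_2t^2+\dots+\gamma_{2k+2}t^{2k+2}\qquad(1\le i\le r)
\]
such that $f_i$ and $f_i'$ vanish on $A_i$. These are $2k+2r$ homogeneous linear conditions on $2k+2r+1$ coefficients, so there is a non-zero solution. The common second derivative $g:=f_i''$ has degree at most $2k$. It is non-zero, since otherwise each $f_i$ would be affine with a double zero.

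Count zeros with multiplicity. If $f_i$ has $z_i$ zeros in $J_i$, then $g$ has at least $z_i-2$ there by Rolle's Theorem. Thus
\[
2k\ge\sum_i(z_i-2)\ge\sum_i(2|A_i|-2)=2k.
\]
So the zeros of $f_i$ in $J_i$ are the points of $A_i$, and each is exactly double. Hence $f_i$ has a constant sign on $J_i\smallsetminus A_i$, namely that of $g(\max A_i)\ne0$. Moreover, Rolle's Theorem places $2|A_i|-2$ zeros of $g$ strictly between $\min A_i$ and $\max A_i$, and this accounts for all zeros of $g$. As these numbers are even, the values $g(\max A_i)$ all have the same sign, which we may take positive.

Now $\sum_i f_i(a_i)$ is an affine function of $w_a$. It is non-negative, and vanishes exactly when $a\in A_1\times\dots\times A_r$. So our $k$-face is preserved.
\end{proof}

For instance, $I_1,\dots,I_r$ can be consecutive blocks of integers.

\subsection{Obstruction}

\begin{proposition}\label{prop:lower}
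Under the hypotheses of Theorem~\ref{theo:products}, every $(k,\nn)$-PPSN polytope has dimension at least $2k+r+1$.
\end{proposition}

\begin{proof}
Let $\phi(P)$ be such a polytope, with $P$ combinatorially equivalent to $\triangle_{\nn}$. Write $k=\sum_ik_i$ with integers $k_i\ge0$ such that $2k_i+2\le n_i$. Take a face $P'$ of $P$ combinatorially equivalent to $\prod_i\triangle_{2k_i+2}$, and identify its affine hull with $\R^{2k+2r}$. Its facet inequalities $\langle\nu_{ij},x\rangle\le b_{ij}$ come in $r$ groups, the $i$th of size $2k_i+3$. Let $m_i(z)$ be the median of the $2k_i+3$ numbers $\langle\nu_{ij},z\rangle$. This is a continuous odd function of $z$.

Suppose that $\dim\phi(P)\le2k+r$. On $\R^{2k+2r}$, the linear part of $\phi$ then has a kernel of dimension at least $r$. By the Borsuk--Ulam Theorem, this kernel contains a vector $z\ne0$ with $m_1(z)=\dots=m_{r-1}(z)=0$. Changing its sign if necessary, we also have $m_r(z)\le0$. In each group we can thus select $k_i+2$ facets with $\langle\nu_{ij},z\rangle\le0$.

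The selected facets intersect in a face $F$ of dimension $\sum_ik_i=k$, which lies in no other facet of $P'$. For $x$ in the relative interior of $F$ and small $\varepsilon>0$, the point $x+\varepsilon z$ is therefore in $P'$, and it has the same image as $x$. By Lemma~\ref{lem:preserved}, $F$ is preserved, so $x+\varepsilon z\in F$. But by the same lemma $\phi$ is injective on $F$, a contradiction.
\end{proof}

The last paragraph is the easy direction of the Projection Lemma of~\cite{Zie04}. Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove Theorem~\ref{theo:products}.

\end{document}
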